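\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Multiple solutions to a mixed dispersion NLS equation]
{A short proof of multiplicity for a general mixed dispersion NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the equation
\[
\Delta^2u-\beta\Delta u=g(u)\quad\text{in }\RN,
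\]
with $g$ of Berestycki--Lions type, has radial and (if $N=4$ or $N\ge6$) non-radial solutions of arbitrarily large energy. Bounded Palais--Smale sequences are obtained by dilating almost optimal minimax maps. The proof covers zero mass with $\beta>0$, and positive mass $m$ with every $\beta\ge0$ and almost every $\beta\in(-2\sqrt m,0)$. The theorem of d'Avenia, Pomponio, and Schino is stated for all $\beta>-2\sqrt m$, but its proof has a gap when $\beta<0$. We reach the remaining null set of negative $\beta$ only under an Ambrosetti--Rabinowitz condition.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the mixed dispersion equation
\begin{equation}\label{eq}
\Delta^2u-\beta\Delta u=g(u)\quad\text{in }\RN,\qquad N\ge2.
\end{equation}
Put $G(s):=\int_0^sg(t)\,dt$, $2^*:=2N/(N-2)$ for $N\ge3$, $2^*:=+\infty$ for $N=2$, and $2^{**}:=2N/(N-4)$ for $N\ge5$. In the \emph{positive mass case} the assumptions, modelled on \cite{BL}, are:
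\begin{enumerate}[label=(g\arabic*),ref=g\arabic*]
\item\label{g1} $g\in C(\R,\R)$ is odd;
\item\label{g2} $-\infty<\liminf_{s\to0}g(s)/s\le\limsup_{s\to0}g(s)/s=:-m<0$;
\item\label{g3} as $s\to+\infty$, $g(s)=o(s^{2^{**}-1})$ if $N\ge5$, and $g(s)=o(e^{\alpha s^2})$ for all $\alpha>0$ if $N=4$;
\item\label{g4} $G(s_0)>0$ for some $s_0$.
\end{enumerate}
In the \emph{zero mass case}, $N\ge3$ and \eqref{g2} is replaced with
\begin{enumerate}[label=(g\arabic*$_0$),ref=g\arabic*$_0$,start=2]
\item\label{g20} $-\infty<\liminf_{s\to0^+}g(s)/s^{2^*-1}\le\limsup_{s\to0^+}g(s)/s^{2^*-1}\le0$.
\end{enumerate}
The energy associated with \eqref{eq} is
\[
I(u)=I_\beta(u):=\frac12\|\Delta u\|_2^2+\frac\beta2\|\nabla u\|_2^2-\int G(u)\,dx .
\]
It is defined on $H^2(\RN)$ in the first case. In the second it is defined on $D^2(\RN)$, the completion of $C_c^\infty(\RN)$ under $(\|\Delta u\|_2^2+\|\nabla u\|_2^2)^{1/2}$.

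We work in either of two symmetry classes. The first consists of the radial functions, and there we put $\cO:=\cO(N)$. The second, taken from \cite{BW}, requires $N=4$ or $N\ge6$. Write $x=(x',x'',x''')\in\R^{d}\times\R^{d}\times\R^{N-2d}$ with $2\le d\le N/2$ and $N-2d\ne1$, put $\cO:=\cO(d)\times\cO(d)\times\cO(N-2d)$, and take the $\cO$-invariant functions with
\[
u(x'',x',x''')=-u(x',x'',x''').
\]
The only radial function of this kind is $0$. We denote by $\cH\subset H^2(\RN)$ and $\cD\subset D^2(\RN)$ the subspaces of functions in the chosen class.

\begin{theorem}\label{th:pos}
Let $N\ge2$ and let \eqref{g1}--\eqref{g4} hold. Then \eqref{eq} has solutions $u_k\in\cH$ with $I(u_k)\to+\infty$
\begin{enumerate}[label=(\alph*),ref=\alph*]
\item\label{a} for every $\beta\ge0$;
\item\label{b} for almost every $\beta\in(-2\sqrt m,0)$;
\item\label{c} for every $\beta>-2\sqrt m$, provided that, for some $\theta>2$,
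\begin{equation}\label{AR}
g(s)s+ms^2\ge\theta\Bigl(G(s)+\frac m2s^2\Bigr)\quad\text{for all }s\in\R.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:zero}
Let $N\ge3$, $\beta>0$, and let \eqref{g1}, \eqref{g20}, \eqref{g3}, \eqref{g4} hold. Then \eqref{eq} has solutions $u_k\in\cD$ with $I(u_k)\to+\infty$.
\end{theorem}

The closest earlier work is that of d'Avenia, Pomponio, and Schino \cite{DPS}. Their Theorem~1.1 asserts the conclusion of Theorem~\ref{th:pos} for $N\ge3$ and \emph{every} $\beta>-2\sqrt m$, without \eqref{AR}. \emph{Theorem~\ref{th:pos} falls short of that statement on a null set of negative $\beta$.} However, unless \eqref{AR} holds, the proof in \cite{DPS} does not cover any $\beta<0$, because it deduces boundedness from a quadratic form which is then indefinite; see Section~\ref{sec:open}.

The other existence results of \cite{DPS}, namely Proposition~1.2 and Theorems~1.3 and~1.4, are contained in Theorems~\ref{th:pos} and~\ref{th:zero}. Two hypotheses made there turn out to be unnecessary: condition \eqref{AR} when $N=2$ and $\beta\ge0$, and the growth restriction $g(s)=o(e^{\alpha s^{4/3}})$ for non-radial zero mass solutions in $\R^4$.

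The main difficulty is to bound Palais--Smale sequences. In \cite{DPS}, following \cite{J97,HIT}, this is done with an auxiliary functional of two variables; see \cite{HLLZ} for a recent use of that method. The divergence of the levels then requires a comparison functional or a special deformation lemma, together with genus theory. For second order equations, Jeanjean and Lu \cite{JL} use instead the monotonicity trick of Struwe \cite{Struwe} and Jeanjean \cite{J99}: they solve a sequence of perturbed equations and pass to the limit through the Poho\v zaev identity.

Our argument is also a form of Struwe's trick, but it is applied to \eqref{eq} itself. It rests on the identity
\begin{equation}\label{key}
I_\beta(v)+\frac{t^4-1}{2}\|\Delta v\|_2^2=t^N I_{\beta/t^2}(u),\qquad v=u(\cdot/t),\quad t>0.
\end{equation}
If $\beta\ge0$ and $t>1$, then $I_{\beta/t^2}\le I_\beta$. Hence a slight dilation of an almost optimal minimax map is still almost optimal, and $\|\Delta v\|_2$ is bounded near its top. No auxiliary functional, Poho\v zaev identity, or limit of solutions is needed. The levels diverge by one application of the Borsuk--Ulam theorem, in the spirit of the fountain theorem \cite[Chapter~3]{Willem}. The splitting of the nonlinearity into a compact part and a signed part goes back to \cite{BL}.

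Section~\ref{sec:pos} proves Theorem~\ref{th:pos}, Section~\ref{sec:zero} gives the changes needed for Theorem~\ref{th:zero}, and Section~\ref{sec:open} discusses what is left open.

\medskip
\noindent\textbf{Notations.}
Integrals without a domain are over $\RN$, $\|\cdot\|_p$ is the norm of $L^p(\RN)$, and $a_\pm:=\max\{\pm a,0\}$. The closed unit ball of $\R^k$ is $\B^k$ and its boundary is $\Sp^{k-1}$. Constants $C$ may vary from line to line.

\section{The positive mass case}\label{sec:pos}

\subsection{The functional framework}\label{ss:frame}

Let $\beta>-2\sqrt m$ and choose $m'\in(0,m)$ with $\beta>-2\sqrt{m'}$. By Plancherel's theorem,
\[
\|u\|^2:=\|\Delta u\|_2^2+\beta\|\nabla u\|_2^2+m'\|u\|_2^2
\]
defines an equivalent Hilbert norm on $H^2(\RN)$. With
\[
H(s):=\Bigl(G(s)+\frac{m'}2s^2\Bigr)_+,\qquad f(s):=g(s)s+m's^2,
\]
we have
\begin{equation}\label{split}
I(u)\ge\frac12\|u\|^2-\int H(u)\,dx,\qquad I'(u)[u]=\|u\|^2-\int f(u)\,dx.
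\end{equation}
By \eqref{g2} there is $\delta>0$ such that $g(s)s\le-m's^2$ for $|s|\le\delta$. Thus $H$ and $f_+$ vanish on $[-\delta,\delta]$.

Call a continuous function $F$ \emph{subcritical} if, as $|s|\to+\infty$, $F(s)=o(|s|^{2^{**}})$ when $N\ge5$, and $F(s)=o(e^{\alpha s^2})$ for all $\alpha>0$ when $N=4$. Nothing is required when $N\le3$. By \eqref{g3}, $H$ and $f_+$ are subcritical.

A bounded set $A\subset H^2(\RN)$ is bounded in $L^\infty$ if $N\le3$ and in $L^{2^{**}}$ if $N\ge5$. If $N=4$, the Adams inequality \cite[Theorem~1.4]{RS} gives $\sup_{u\in A}\int(e^{\alpha u^2}-1)\,dx<+\infty$ for some $\alpha>0$. Therefore, for every subcritical $F$,
\begin{equation}\label{tail}
\lim_{T\to+\infty}\ \sup_{u\in A}\int_{\{|u|>T\}}|F(u)|\,dx=0.
\end{equation}

This yields the usual regularity of $I$. Let $g_T$ be $g$ times a continuous cut-off equal to $1$ on $[-T,T]$. Since $|g_T(s)|\le C_T|s|$, the map $u\mapsto g_T(u)$ from $H^2$ to $L^2$ is continuous and weakly sequentially continuous. Let $\nu:=2N/(N+4)$ if $N\ge5$ and $\nu:=2$ otherwise. Then $L^\nu$ embeds in the dual of $H^2$ and $|g|^\nu$ is subcritical. By \eqref{tail}, $g(u)-g_T(u)\to0$ in that dual, uniformly on bounded sets. Hence $I$ is of class $C^1$ and $I'$ is weakly sequentially continuous.

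By symmetric criticality \cite{Palais}, critical points of $I|_\cH$ solve \eqref{eq}. From now on $I$ is restricted to $\cH$. We use three more classical facts.
\begin{enumerate}[label=(F\arabic*),ref=F\arabic*]
\item\label{F1} The $\cO$-invariant functions of $H^1(\RN)$ embed compactly in $L^p(\RN)$ for $2<p<2^*$ (\cite{Lions}, \cite[Corollary~1.25]{Willem}).
\item\label{F2} If $U$ is a bounded, open, symmetric neighbourhood of $0$ in $\R^k$, every odd continuous map $\partial U\to\R^{k-1}$ has a zero (Borsuk--Ulam).
\item\label{F3} Let $J$ be an even $C^1$ functional on a Hilbert space, $S=-S$ a subset, $c\in\R$, and $\eps>0$. Suppose that $\|J'(u)\|\ge8\eps$ whenever $|J(u)-c|\le2\eps$ and $\operatorname{dist}(u,S)\le2$. Then there is an odd continuous self-map $\eta$ of the space such that $J\circ\eta\le J$ everywhere and $J\circ\eta\le c-\eps$ on $S\cap\{J\le c+\eps\}$ (\cite[Lemmas~2.3 and~3.1]{Willem}).
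\end{enumerate}

\subsection{Some compactness results}

By a \emph{Palais--Smale sequence} we mean a sequence $\{u_n\}\subset\cH$ with $I(u_n)$ bounded and $I'(u_n)\to0$ in $\cH^*$.

\begin{lemma}\label{le:weak}
If $F$ is subcritical and vanishes near $0$, and $u_n\weakto u$ in $\cH$, then $\int F(u_n)\,dx\to\int F(u)\,dx$.
\end{lemma}

\begin{proof}
By \eqref{tail} we may assume that $F$ has compact support. Fix $p\in(2,2^*)$. Then $|F(s)|\le C|s|^p$, and $u_n\to u$ in $L^p$ by \eqref{F1}.
\end{proof}

\begin{lemma}\label{le:conv}
Every bounded Palais--Smale sequence has a convergent subsequence.
\end{lemma}

\begin{proof}
Along a subsequence, $u_n\weakto u$ and $u_n\to u$ a.e. We have $I'(u)=0$ and $I'(u_n)[u_n]\to0$. Use \eqref{split}, Lemma~\ref{le:weak} for $f_+$, and Fatou's lemma for $f_-$ to get
\[
\limsup_n\|u_n\|^2=\limsup_n\int f(u_n)\,dx\le\int f(u)\,dx=\|u\|^2.
\]
Hence $u_n\to u$.
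\end{proof}

\begin{lemma}\label{le:bdd}
A Palais--Smale sequence is bounded as soon as $\|\Delta u_n\|_2$ is bounded.
\end{lemma}

\begin{proof}
We write $u=u_n$; no constant depends on $n$. If $N\ge5$, then $H(s)\le C|s|^{2^{**}}$, so \eqref{split} and the Sobolev inequality give $\frac12\|u\|^2\le I(u)+C\|\Delta u\|_2^{2^{**}}\le C$.

Let $N\le4$, so that $2^*\ge4$. We have
\begin{equation}\label{grad}
\|\nabla u\|_{2^*}\le C\|\Delta u\|_2\le C.
\end{equation}
For $N=3,4$ this is the Sobolev inequality. For $N=2$ the function $u$ is radial, and $2\pi r|u'(r)|=\bigl|\int_{\{|x|<r\}}\Delta u\,dx\bigr|\le\sqrt\pi\,r\|\Delta u\|_2$.

We first control the small values of $u$. Put
\[
\varphi(s):=s\,(1-s^2/\delta^2)_+^4,\qquad\psi(s):=s\varphi(s),\qquad Y:=\int\psi(u)\,dx.
\]
Then $\varphi$ is odd and $C^2$, $\varphi^2+(\varphi'')^2\le C\psi$, and $-g\varphi\ge m'\psi$. In particular, $\|\varphi''(u)\|_r\le C(1+\sqrt Y)$ for all $r\in[2,+\infty]$. Since $\nabla u\in L^4$, the function $w:=\varphi(u)$ lies in $\cH$, with $\|w\|_2^2\le CY$ and
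\[
\Delta w=\varphi'(u)\Delta u+\varphi''(u)|\nabla u|^2.
\]
By \eqref{grad} and H\"older's inequality with $1/r+2/2^*=1/2$, we obtain $\|w\|\le C(1+\sqrt Y)$. Consequently
\[
m'Y\le-\int g(u)w\,dx=I'(u)[w]-\int\Delta u\,(\Delta w-\beta w)\,dx\le C(1+\sqrt Y),
\]
and $Y\le C$.

Next, let $\Theta$ be Lipschitz and piecewise $C^1$ with $\Theta(0)=0$. The Sobolev and H\"older inequalities and \eqref{grad} give
\[
\|\Theta(u)\|_2\le C\|\Theta'(u)\nabla u\|_{2N/(N+2)}\le C\|\Theta'(u)\|_{N/2}.
\]
Take $\Theta'=\psi$. As $\psi(u)$ is bounded in $L^1\cap L^\infty$, the set $E:=\{|u|>\delta/2\}$ has bounded measure. Now take $\Theta(s)=(|s|-\delta/2)_+$ to conclude that $\int_Eu^2\,dx\le C$. Outside $E$ we have $u^2\le C\psi(u)$. Hence $\|u\|_2\le C$, and so $\|u\|\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{th:pos}}

For $k\ge1$ define
\[
\Gamma_k(\beta):=\bigl\{\gamma\in C(\B^k,\cH):\gamma\text{ is odd and }I_\beta\circ\gamma<-1\text{ on }\Sp^{k-1}\bigr\},
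\qquad
c_k(\beta):=\inf_{\gamma\in\Gamma_k(\beta)}\max_{\B^k}I_\beta\circ\gamma.
\]
Since $\gamma(0)=0$, we have $c_k(\beta)\ge0$. As $\beta$ grows, $I_\beta$ increases and $\Gamma_k(\beta)$ shrinks, so $c_k$ is non-decreasing in $\beta$.

\begin{lemma}\label{le:levels}
Each $c_k(\beta)$ is finite, and $c_k(\beta)\to+\infty$ as $k\to+\infty$.
\end{lemma}

\begin{proof}
By \eqref{g4} there is a radial $\chi\in C_c^\infty(\RN)$, close to the indicator function of a ball, with $\int G(s_0\chi)\,dx>0$. Let $\omega:=1$ in the radial class and $\omega:=|x'|^2-|x''|^2$ in the other one. For $\xi\in\B^k$ and $\lambda>0$ put
\[
Q_\xi(x):=\omega(x)\sum_{j=1}^k\xi_j|x|^{2j},\qquad v_{\lambda,\xi}:=s_0\,\chi\tanh(\lambda Q_\xi)\in\cH.
\]
The map $\xi\mapsto v_{\lambda,\xi}$ is odd and continuous. If $\lambda_n\to+\infty$ and $\xi_n\to\xi\in\Sp^{k-1}$, then $|v_{\lambda_n,\xi_n}|\to|s_0\chi|$ a.e., because the polynomial $Q_\xi$ is non-zero a.e. Since $G$ is even, dominated convergence and the compactness of $\Sp^{k-1}$ provide $\lambda$ and $\mu>0$ such that $\int G(v_{\lambda,\xi})\,dx\ge\mu$ for all $\xi\in\Sp^{k-1}$. For such $\xi$ and $t\ge1$,
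\[
I\bigl(v_{\lambda,\xi}(\cdot/t)\bigr)\le Ct^{N-2}-\mu t^N.
\]
So $\xi\mapsto v_{\lambda,\xi}(\cdot/t)$ belongs to $\Gamma_k(\beta)$ for large $t$, and $c_k(\beta)$ is finite.

Let $\{e_j\}$ be an orthonormal basis of $\cH$, and choose $\gamma\in\Gamma_k(\beta)$ with $I\circ\gamma\le c_k(\beta)+1$. By \eqref{split}, $\int H(\gamma(\xi))\,dx>1$ on $\Sp^{k-1}$. Hence \eqref{F2} applies to $U:=\{\xi\in\B^k:\int H(\gamma(\xi))\,dx<1\}$. It gives $w_k\in\gamma(\partial U)$ such that
\[
w_k\perp e_1,\dots,e_{k-1},\qquad\int H(w_k)\,dx=1,\qquad\frac12\|w_k\|^2\le c_k(\beta)+2,
\]
where the last inequality comes from \eqref{split}. If a subsequence of $\{c_k(\beta)\}$ were bounded, then $w_k\weakto0$ along it, contradicting Lemma~\ref{le:weak}.
\end{proof}

\begin{lemma}\label{le:loc}
Let $c:=c_k(\beta)$ and $S=-S\subset\cH$. Suppose that, for arbitrarily small $\eps>0$, there is $\gamma\in\Gamma_k(\beta)$ such that $I\circ\gamma\le c+\eps$ on $\B^k$ and $I\circ\gamma\le c-\eps$ outside $\gamma^{-1}(S)$. Then there is a Palais--Smale sequence with $I(u_n)\to c$ and $\operatorname{dist}(u_n,S)\le2$.
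\end{lemma}

\begin{proof}
Otherwise \eqref{F3} applies for all small $\eps$. Then $\eta\circ\gamma\in\Gamma_k(\beta)$ and $I\circ\eta\circ\gamma\le c-\eps$ on $\B^k$, against the definition of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pos}]
By Lemma~\ref{le:levels} it suffices to show that each $c:=c_k(\beta)$ is a critical value. By Lemma~\ref{le:conv} it suffices to find a bounded Palais--Smale sequence at level $c$.

In cases \eqref{a} and \eqref{b} there is $M>0$ such that
\begin{equation}\label{lip}
c_k(\beta/t^2)<c+M(t-1)\quad\text{for all $t>1$ close to }1.
\end{equation}
Indeed, for $\beta\ge0$ this follows from monotonicity, with $M=1$. For $\beta<0$ it holds whenever $c_k$ is differentiable at $\beta$. By Lebesgue's theorem on monotone functions, almost every $\beta$ has this property for all $k$.

For such $t$, which we take in $(1,2]$, choose $\gamma\in\Gamma_k(\beta/t^2)$ with $I_{\beta/t^2}\circ\gamma\le c+M(t-1)$, and put $\gamma_t(\xi):=\gamma(\xi)(\cdot/t)$. A change of variables gives \eqref{key}. It follows that $\gamma_t\in\Gamma_k(\beta)$ and that every $v\in\gamma_t(\B^k)$ satisfies
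\[
I(v)+2(t-1)\|\Delta v\|_2^2\le t^N\bigl(c+M(t-1)\bigr)\le c+L(t-1),\qquad L:=2^N(Nc+M).
\]
Thus Lemma~\ref{le:loc} applies with $\eps=L(t-1)$ and $S=\{v\in\cH:\|\Delta v\|_2^2\le L\}$. The resulting Palais--Smale sequence is bounded by Lemma~\ref{le:bdd}.

In case \eqref{c}, apply Lemma~\ref{le:loc} with $S=\cH$. The sequence is bounded because \eqref{AR} gives $\theta I(u)-I'(u)[u]\ge(\theta/2-1)\|u\|^2$.
\end{proof}

\section{The zero mass case}\label{sec:zero}

We repeat Section~\ref{sec:pos} with $\cD$ in place of $\cH$ and with $m'=0$. Thus $\|u\|^2=\|\Delta u\|_2^2+\beta\|\nabla u\|_2^2$, $H=G_+$, $f(s)=g(s)s$, and \eqref{split} holds. Three points need attention.

\subsection{The functional framework}

Property \eqref{tail} remains true for bounded sets $A\subset D^2(\RN)$. To see this, fix a mollifier $\rho$ and write $u=\rho*u+v$. Then
\[
\|\rho*u\|_{2^*}+\|\rho*u\|_\infty\le C\|u\|_{2^*}\le C\|u\|,\qquad
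\|v\|_2\le C\|\nabla u\|_2,\qquad\|\Delta v\|_2\le2\|\Delta u\|_2.
\]
So $v$ stays bounded in $H^2(\RN)$. For $T$ large, depending only on $A$, we have $|u|\le2|v|$ on $\{|u|>T\}$. It remains to apply \eqref{tail} to $v$ and to the subcritical function $s\mapsto\max_{|\tau|\le2|s|}|F(\tau)|$. The same splitting shows that $D^2(\RN)$ embeds in $L^{2^{**}}$ if $N\ge5$.

By \eqref{g20}, $|g_T(s)|\le C_T|s|^{2^*-1}$. Hence the argument of Subsection~\ref{ss:frame}, with $L^{2N/(N+2)}$ in place of $L^2$ and with $\nu=2N/(N+2)$ for $N\le4$, shows that $I\in C^1(D^2(\RN))$ and that $I'$ is weakly sequentially continuous.

\subsection{A compactness result}

By \eqref{g20}, $H$ and $f_+$ are $o(|s|^{2^*})$ at the origin. They are even and subcritical, so the following lemma replaces Lemma~\ref{le:weak}.

\begin{lemma}\label{le:weak0}
Let $F$ be even and subcritical, with $F(s)=o(|s|^{2^*})$ as $s\to0$. If $u_n\weakto u$ in $\cD$, then $\int F(u_n)\,dx\to\int F(u)\,dx$.
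\end{lemma}

\begin{proof}
By \eqref{tail} and the boundedness of $\{u_n\}$ in $L^{2^*}$, we may assume that $F$ has compact support and vanishes on $[-2a,2a]$ for some $a>0$. The functions $v_n:=(|u_n|-a)_+$ are $\cO$-invariant and vanish outside sets of bounded measure, so they are bounded in $H^1(\RN)$. They converge to $(|u|-a)_+$ in $L^2_{\rm loc}$, hence in $L^p$ for $p\in(2,2^*)$ by \eqref{F1}. The claim follows because $F(u_n)=F(v_n+a)$ and $|F(s+a)|\le Cs^p$ for $s\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:zero}}

Lemmas~\ref{le:conv}, \ref{le:levels}, and~\ref{le:loc} now hold in $\cD$ with the same proofs. Lemma~\ref{le:bdd} is not needed, since the dilation controls the whole norm. Indeed, for $v=u(\cdot/t)$ and $t>1$,
\[
t^NI(u)=I(v)+\frac{t^4-1}2\|\Delta v\|_2^2+\beta\,\frac{t^2-1}2\|\nabla v\|_2^2\ge I(v)+(t-1)\|v\|^2.
\]
Let $c:=c_k(\beta)$ and $t\in(1,2]$, and choose $\gamma\in\Gamma_k(\beta)$ with $I\circ\gamma\le c+(t-1)$. Then $\gamma_t\in\Gamma_k(\beta)$, and on its image
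\[
I(v)+(t-1)\|v\|^2\le c+L(t-1),\qquad L:=2^N(Nc+1).
\]
Lemma~\ref{le:loc}, with $\eps=L(t-1)$ and $S=\{v\in\cD:\|v\|^2\le2L\}$, gives a bounded Palais--Smale sequence at level $c$. By Lemmas~\ref{le:conv} and~\ref{le:levels}, the $c_k(\beta)$ are critical values and tend to $+\infty$.\qed

\section{Open problems and related remarks}\label{sec:open}

\textbf{Question.} Does Theorem~\ref{th:pos}\,\eqref{b} hold for \emph{every} $\beta\in(-2\sqrt m,0)$?

\medskip
An affirmative answer for $N\ge3$ is part of the statement of \cite[Theorem~1.1]{DPS}, so we explain why we regard the question as open. The proof of \cite[Lemma~2.17]{DPS} considers a sequence $(s_n,u_n)$ at a minimax level $\sigma_k$, with $s_n\to0$, and derives
\[
2e^{(N-4)s_n}\|\Delta u_n\|_2^2+\beta e^{(N-2)s_n}\|\nabla u_n\|_2^2\to N\sigma_k.
\]
From this it concludes that $\|\Delta u_n\|_2$ and $\|\nabla u_n\|_2$ are bounded, which is correct for $\beta>0$. For $\beta<0$ the symbol $2|\zeta|^4+\beta|\zeta|^2$ changes sign, so the form $2\|\Delta u\|_2^2+\beta\|\nabla u\|_2^2$ takes every real value on functions with arbitrarily large $\|\Delta u\|_2$. The condition $\beta>-2\sqrt m$ does not help, as the form contains no mass term. For $\beta=0$ the relation bounds only $\|\Delta u_n\|_2$; this is the situation handled by Lemma~\ref{le:bdd}.

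The proof of Theorem~\ref{th:pos} shows that $c_k(\beta)$ is a critical value as soon as \eqref{lip} holds along one sequence $t\to1^+$. The conclusion can therefore fail at some $\beta\in(-2\sqrt m,0)$ only if the right derivative of $c_k$ at $\beta$ is $+\infty$ for all large $k$. We have not been able to exclude this. A similar restriction to almost every value of the parameter appears in the work of Smets and van den Berg \cite{SvdB} on the one-dimensional Swift--Hohenberg and suspension bridge equations.

\end{document}
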